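# Equivariant models of spherical varieties over perfect fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borovoi and Gagliardi determined when a spherical homogeneous space has an equivariant model over a field of characteristic 0. We prove their criterion over every perfect field, with no restriction on the characteristic, and extend it to quasi-projective spherical embeddings. We also show that it fails in characteristic 2 for non-reduced stabilizers.

## 1. Introduction

Let $k$ be a perfect field with algebraic closure $\bar k$, Galois group $\Gamma$ and characteristic exponent $p$. Let $G_0$ be a connected reductive $k$-group, put $G=G_{0,\bar k}$, and let $H\subset G$ be a spherical subgroup. Subgroups are closed and reduced unless they are called subgroup schemes. A *model* of a $G$-variety $X$ is a $G_0$-variety over $k$ that becomes equivariantly isomorphic to $X$ over $\bar k$.

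**Previous results.** In characteristic 0, Borovoi and Gagliardi [BG], extending [ACF, B, Sn], proved that $G/H$ has a model if and only if $\Gamma$ preserves its combinatorial invariants and the Tits class of $G_0$ dies in $H^2(k,N_G(H)/H)$. By Losev's uniqueness theorem [L], the first condition says that the conjugacy class of $H$ is $\Gamma$-stable. The main step is existence for quasi-split $G_0$, which they prove using the invariant Hilbert scheme.

Over perfect fields, Moser-Jauslin and Terpereau [MJT] describe how a model passes from one inner form to another, and [Hu, W, MJT] describe when it extends to an embedding. These results presuppose a model of $G/H$. To my knowledge, the existence theorem was not known in positive characteristic.

**New results.** Let $G_q$ be the quasi-split inner form of $G_0$, with a Borel pair $T\subset B$ defined over $k$ and Galois action $g\mapsto{}^\gamma g$. Write the Galois action of $G_0$ as $g\mapsto c_\gamma\,{}^\gamma g\,c_\gamma^{-1}$, where $c:\Gamma\to G(\bar k)$ is locally constant and $c_1=1$. The central 2-cocycle
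$$z_{\gamma,\gamma'}=c_\gamma\,{}^\gamma c_{\gamma'}\,c_{\gamma\gamma'}^{-1}$$
represents the image of the Tits class.

Let $\Xi(H)\subset X^*(T)$ be the weight lattice of $G/H$, and let $T_H$ be the quotient of $T$ with character group $\Xi(H)$. If the conjugacy class of $H$ is $\Gamma$-stable, then $T_H$ is a $k$-torus, and $z$ defines a class $t_H(G_0)\in H^2(k,T_H)$.

**Theorem A.** *Let $k$ be any perfect field.*

1. *If $G_0$ is quasi-split and the conjugacy class of $H$ is $\Gamma$-stable, then $H$ is conjugate to a $k$-subgroup of $G_0$. Thus $G/H$ has a model with a $k$-point.*
2. *For arbitrary $G_0$, the variety $G/H$ has a model if and only if the conjugacy class of $H$ is $\Gamma$-stable and $t_H(G_0)=0$.*

A $G_0$-equivariant $\gamma$-semilinear automorphism of $G/H$, followed by translation by $c_\gamma^{-1}$, permutes the colors.

**Theorem B.** *Let $X$ be a normal quasi-projective embedding of $G/H$, and let $\rho$ be a continuous action of $\Gamma$ on the colors. Then $X$ has a model inducing $\rho$ if and only if each $\rho_\gamma$ is induced by some $G_0$-equivariant $\gamma$-semilinear automorphism of $X$, and $t_H(G_0)=0$.*

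**Theorem C.** *Over some perfect field of characteristic 2, there are a quasi-split $G_0$ and a non-reduced spherical subgroup scheme $H\subset G$ with $\Gamma$-stable conjugacy class such that $G/H$ has no model.*

The key point is that $H^1(k,T_N)=0$ for $N=N_G(H)$. In characteristic 0 this follows from Knop's theorem [K5] that $\Xi(N)$ has a canonical basis, as observed in [BG, Appendix C]. Knop's proof requires characteristic 0. Sections 3–5 prove a substitute, Theorem 5.1, in all characteristics.

We do not treat imperfect fields. We also do not prove Losev's theorem in positive characteristic, which is why stability is stated for the conjugacy class.

## 2. Notation and quoted results

In §§2–5 the ground field is $\bar k$. Let $U$ be the unipotent radical of $B$ and $U^-$ its opposite. Let $S$ be the set of simple roots, viewed as the nodes of the Dynkin diagram, and let $P_J\supset B$ be the parabolic attached to $J\subset S$.

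Put $\mathbb Z'=\mathbb Z[1/p]$. Subgroups of $T$ correspond bijectively, by taking annihilators, to $\mathbb Z'$-submodules of $X^*(T)\otimes\mathbb Z'$.

Spherical subgroups $K$ are placed so that $BK$ is open. Let $P_{\Pi(K)}$ be the stabilizer of the open $B$-orbit in $G/K$. Put
$$N=N_G(H),\qquad \Lambda=\Xi(N)\otimes\mathbb Z',\qquad \Pi=\Pi(N).$$
As $N$ contains the center, $\Lambda\subset\mathbb Z'S$. Let $\Sigma$ be the set of spherical roots of $G/N$, normalized as in [K3, K4] to be primitive in $\Lambda\cap\mathbb ZS$. Write $|\sigma|$ for the support of $\sigma$. Call the nodes in $\Pi$ *black* and the others *white*.

After conjugation by an element of $U$, any subgroup scheme of $B$ is the semidirect product of its intersections with $U$ and $T$ [SGA3, XVII, 5.1.1]. So we may assume $N\cap B=(N\cap U)\rtimes D$, where $D=N\cap T$ is the annihilator of $\Lambda$.

We use the following results of Knop.

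**(Q1)** [K1, Theorem 6.1] The group $(N/H)^0$ is a torus, and its rational cocharacters form the largest linear subspace of the valuation cone of $G/H$. Consequently $\Sigma$ spans $\mathbb Q\Lambda$.

**(Q2)** The group $K\cap R_uP_{\Pi(K)}$ is finite. This follows from the local structure theorem [K2, Satz 1.2].

**(Q3)** [K3, §§2, 4, 5] For $\alpha\in S\setminus\Pi(K)$, the image of $K\cap P_\alpha$ in $\mathrm{Aut}(P_\alpha/B)=PGL_2$ is one of the following:

- a group between a maximal unipotent subgroup and its normalizer (type $b$);
- a maximal torus (type $a$);
- the normalizer of a maximal torus (type $2a$).

The root $\alpha$ moves one, two or one colors respectively, and every color is moved by some simple root. If two distinct simple roots move the same color, then both have type $a$, or they are orthogonal and form the support of a spherical root.

For $p\ne2$, type $a$ is equivalent to $\alpha$ being a spherical root of $G/K$, and type $2a$ to $2\alpha$ being one. In the latter case $\alpha^\vee$ is even on $\Xi(K)$.

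**(Q4)** [K3; K4, §§2, 7] The lattice $\Lambda$ is orthogonal to $\Pi$. Every $\sigma\in\Sigma$ occurs in the following table. We use Bourbaki's numbering, and $q\ge 1$ is a power of $p$.

| Support | Coefficients | White nodes of the support |
|---|---|---|
| $\mathsf A_n$, $n\ge1$ | $(1,\dots,1)$; also $(2)$ if $n=1$ | $1,n$ |
| $\mathsf A_1\times\mathsf A_1$ | $(1,q)$ | both |
| $\mathsf D_n$, $n\ge3$ | $(2,\dots,2,1,1)$ | $1$ |
| $\mathsf B_n$, $n\ge2$ | $(1,\dots,1)$ | $1$, possibly also $n$ |
| $\mathsf B_n$, $n\ge2$ | $(2,\dots,2)$ | $1$ |
| $\mathsf C_n$, $n\ge3$ | $(1,2,\dots,2,1)$ | $2$, possibly also $1$ |
| $\mathsf B_3$ | $(1,2,3)$ | $3$ |
| $\mathsf F_4$ | $(1,2,3,2)$ | $4$ |
| $\mathsf G_2$ | $(2,1)$ or $(4,2)$ | $1$ |
| $\mathsf G_2$ | $(1,1)$ | both |
| $\mathsf C_n$, $n\ge2$, $p=2$ | $(2,\dots,2,1)$ | $1$, possibly also $n$ |
| $\mathsf B_n$, $n\ge3$, $p=2$ | $(1,2,\dots,2)$ | $2$, possibly also $1$ |
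| $\mathsf C_3$, $p=2$ | $(2,4,3)$ | $3$ |
| $\mathsf F_4$, $p=2$ | $(2,3,4,2)$ | $1$ |
| $\mathsf G_2$, $p=3$ | $(3,2)$ or $(6,4)$ | $2$ |
| $\mathsf G_2$, $p=3$ | $(3,1)$ | both |

We call a root $\alpha+q\alpha'$ from the second row a *pair root*. For such a root, $\alpha'^\vee=q\alpha^\vee$ on $\Lambda$ [K3, (5.2)].

**(Q5)** [K4, Theorem 4.5] If $p\ne2$, distinct spherical roots have non-positive scalar product. In particular, $\Sigma$ is then linearly independent.

Since $\Sigma\perp\Pi$, *a node outside $|\sigma|$ but adjacent to it is white*.

Finally, put $A=\mathrm{Aut}^G(G/H)$. Since $N$ preserves the open double coset $BH$, we have $A\cong N/H=(N\cap B)/(H\cap B)$. The action of $A$ on the set of $U$-orbits in the open $B$-orbit gives an exact sequence
$$1\to F\to A\xrightarrow{\ \theta\ }T_H(\bar k)\to T_N(\bar k)\to1.\tag{1}$$
Here $F=(N\cap U)/(H\cap U)$ is unipotent, hence a finite $p$-group by (Q1).

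## 3. Generic stabilizers

**Proposition 3.1.** *If $p\ne2$ and $BK$ is open, then $K\cap U$ is connected.*

*Proof.* This is clear in characteristic 0, so let $p$ be an odd prime. In this proof $K$ may be any subgroup scheme with $BK$ open, and intersections are scheme-theoretic.

Suppose $K\cap U$ is disconnected. Then it has a quotient $\mathbb Z/p\subset\mathbb G_a$. A connected group scheme acts trivially on its component group. So, after conjugation by an element of $U$, the following holds.

$(*)$ *We have $K\cap B=(K\cap U)\rtimes M$ with $M=K\cap T$, and there is a nonzero $M^0$-invariant homomorphism $\phi:K\cap U\to\mathbb G_a$.*

Let $\lambda$ be a strictly dominant cocharacter. Let $\mathcal K\subset G\times\mathbb A^1$ be the flat closure of the family $\lambda(s)K\lambda(s)^{-1}$, and let $K_0$ be its special fiber.

We first show that $U^-\subset K_0$. For $v\in U^-$, the arc $B\lambda(s)^{-1}v\lambda(s)$ in $B\backslash G$ tends to the base point. The orbit map $K\to B\backslash G$ has open image and is flat. So, after a finite extension of $\bar k[[s]]$, this arc lifts to an arc $b(s)\lambda(s)^{-1}v\lambda(s)$ in $K$, with $b(s)\in B$ tending to $1$. Its conjugate by $\lambda(s)$ tends to $v$.

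Thus $\mathcal K\to(B\backslash G)\times\mathbb A^1$ is, on every fiber, an orbit map with open image. It is flat by the fiberwise criterion. Hence $\mathcal K\cap(B\times\mathbb A^1)$ is flat over $\mathbb A^1$, and $K_0\cap B=V_0\rtimes M$, where $V_0$ is the flat limit of $K\cap U$.

The Hopf algebra $\bar k[V_0]$ is the associated graded algebra of $\bar k[K\cap U]$ for the filtration by $\lambda$-degree. The symbol of $\phi$ is nonzero, primitive and $M^0$-invariant. So $K_0$ satisfies $(*)$.

The group scheme $K_0$ is normalized by $\lambda$ and by every subtorus of $T$ that normalizes $K$. Repeating the construction with cocharacters spanning $X_*(T)_{\mathbb Q}$, we may assume that $K$ satisfies $(*)$, contains $U^-$ and is normalized by $T$.

Then $K\cap U$ is generated by its intersections with the root groups $U_\beta$. This follows by repeatedly decomposing it into its negative, zero and positive parts for cocharacters of $T$ [CGP, §2.1]. So $\phi$ is nonzero on some $K\cap U_\beta$, which is $\mathbb G_a$ or a Frobenius kernel of $\mathbb G_a$.

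Let $x^r$, with $r$ a power of $p$, be a nonzero monomial occurring in this restriction. Then $r\beta$ is trivial on $M^0$, and $K\cap U_\beta$ contains $\{x^{pr}=0\}$. For $y=1+x$ with $x^{pr}=0$, we have in $SL_2$
$$\begin{pmatrix}1&x\\0&1\end{pmatrix}\begin{pmatrix}1&0\\1&1\end{pmatrix}=\begin{pmatrix}1&0\\y^{-1}&1\end{pmatrix}\begin{pmatrix}y&0\\0&y^{-1}\end{pmatrix}\begin{pmatrix}1&x/y\\0&1\end{pmatrix}.$$
Therefore $\beta^\vee(\mu_{pr})\subset M^0$. So $pr$ divides $\langle r\beta,\beta^\vee\rangle=2r$, a contradiction. ∎

**Corollary 3.2.** *Let $p\ne2$.*

1. *We have $F=1$. Hence $A$ is abelian and $N_G(H^0)=N$.*
2. *If $BK$ is open and $t\in K\cap T$ is killed by all roots in $\Pi(K)$, then $t$ centralizes $K\cap B$.*

*Proof.* (1) The group $F$ is a finite quotient of the connected group $N\cap U$. Applied to $H^0$, this shows that $N_G(H^0)/H^0$ is abelian, so it normalizes $H/H^0$.

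(2) The map $u\mapsto u^{-1}tut^{-1}$ sends the connected group $K\cap U$ into the finite group in (Q2). So $t$ centralizes $K\cap U$. For $b\in K\cap B$, write $btb^{-1}=ut$ with $u\in K\cap U$. This is the Jordan decomposition of a semisimple element, so $u=1$. ∎

## 4. Spherical roots modulo a prime

In this section $p$ is arbitrary.

**Lemma 4.1.** *If $\sigma$ is a pair root and $\alpha\in|\sigma|$, then $\langle\sigma',\alpha^\vee\rangle\le0$ for all $\sigma'\in\Sigma\setminus\{\sigma\}$. In particular, distinct pair roots have disjoint supports.*

*Proof.* Otherwise, by (Q4), $\sigma'$ pairs positively with both nodes of $\sigma$. These are then the two white nodes of $|\sigma'|$. All their neighbors are white, so $|\sigma'|$ is disconnected and equals $|\sigma|$. The coroot relation in (Q4) now forces $\sigma'=\sigma$. ∎

Let $S_i$ be the connected components of $S$, and let $\Sigma_i$ be the set of spherical roots supported in $S_i$. The remaining spherical roots are pair roots joining two components. Call them *links*, and denote their set by $\Sigma_{\rm lk}$.

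By the coroot relation, every element of $\mathbb Q\Lambda\cap\mathbb QS_i$ is orthogonal to both nodes of every link. Hence there is an orthogonal decomposition
$$\mathbb Q\Lambda=\bigoplus_i\mathbb Q\Sigma_i\oplus\mathbb Q\Sigma_{\rm lk},\qquad \mathbb Q\Sigma_i=\mathbb Q\Lambda\cap\mathbb QS_i.\tag{2}$$

Put $\sigma^*=\sigma/2$ if $\sigma\in2S$, and $\sigma^*=\sigma$ otherwise.

**Lemma 4.2.** *Let $\ell\ne p$ be a prime and let $\Sigma'\subset\Sigma$ be linearly independent over $\mathbb Q$. If $\ell=2$, assume that $\Sigma'\subset\Sigma_i$ with $S_i$ simply laced. Then the $\sigma^*$, $\sigma\in\Sigma'$, are linearly independent in $\mathbb F_\ell S$.*

*Proof.* Form a graph on the white nodes. A root in $\Sigma'$ with two white nodes is an *edge* joining them. A root with one white node is a *mark* on that node.

Projection onto the white coordinates is injective on $\Pi^\perp\cap\mathbb QS$. So each connected component of the graph has at most as many edges and marks together as it has vertices. It is therefore a tree with at most one mark, or it has exactly one cycle and no mark.

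*Cycles contain no pair roots.* Call an edge *special* if its support contains a multiple bond. Every edge pairs positively with at least one of its ends, and a non-special edge pairs positively with both. Comparing the black nodes in the table shows that two distinct special edges in one $S_i$ must form one of these pairs:

- $(1,1)$ and $(1,2)$, on a subdiagram $\mathsf B_2$;
- $(1,1)$ and $(3,1)$, on $\mathsf G_2$;
- $(1,1,1,0)$ and $(0,1,2,1)$, on $\mathsf F_4$ with node 2 black;
- $(1,2,2,0)$ and $(0,1,2,2)$, on $\mathsf F_4$ with node 3 black.

In each case, at most one of the ends involved pairs non-positively with both edges.

Suppose a cycle contains a pair root. Deleting its pair roots leaves paths of positive length, each within one $S_i$. By Lemma 4.1, both endpoints of such a path pair non-positively with all its edges. Its first and last edges are then special and distinct. This contradicts the preceding observation.

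*The determinant of a cycle.* Each cycle thus lies in one $S_i$. Consider the square matrix of white coefficients of its edges. Its determinant is nonzero by independence. If $S_i$ is simply laced, these coefficients are all 1, so the determinant is $\pm2$. Otherwise $S_i$ is a chain, and the edges join consecutive white nodes. The cycle then has length two, and the table and the list above give determinant $\pm1$ or $\pm2$.

Now take a linear relation modulo $\ell$. All white coefficients of edges are prime to $\ell$. Removing unmarked leaves one at a time shows that the relation involves only edges of cycles and marks whose white coefficient is divisible by $\ell$.

*Suppose $\ell$ is odd.* The determinant computation excludes the cycles. The only remaining marks are the $\mathsf B_3$ and $\mathsf C_3$ roots with white coefficient $3=\ell$. Each $S_i$ supports at most one of these, and it is nonzero modulo 3. So the relation is trivial.

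*Suppose $\ell=2$.* The edges of a cycle are supported on paths with black interior in the tree $S_i$. Hence the cycle is a triangle whose three paths pass through a black branch node $b$. Each neighbor of $b$ is missed by one of these paths, so is white. The vertices of the triangle are therefore the neighbors of $b$.

The white coordinates show that the three edges have equal coefficients in the relation. No mark has $b$ in its support, since this component of the graph has no marks. The $b$-coordinate now shows that the three coefficients vanish.

Only roots of type $\mathsf D_n$ remain. Modulo 2, each is the sum of two black nodes with a common neighbor, and this pair determines the root. A nontrivial relation gives a cycle of such pairs. In a Dynkin diagram, such a cycle must consist of the three pairs of neighbors of a branch node.

For each of the three roots, the third neighbor is black. It therefore lies in the support, which continues along that arm to a white node. So all three arms have length at least two. This is impossible in finite type. ∎

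## 5. The weight lattice of the normalizer

**Theorem 5.1.** *Let $\ell\ne p$ be a prime, $R=\mathbb Z_{(\ell)}$, and $\Psi\subset S\cap(\Sigma\cup\frac12\Sigma)$. Let $\Delta$ be an $\ell$-group of diagram automorphisms preserving $\Lambda,\Sigma,\Pi$ and $\Psi$. Then $R\Lambda+R\Psi$ has a $\Delta$-stable $R$-basis.*

We will write this module as $\bigoplus_iM_i\oplus R\Sigma_{\rm lk}$, where $M_i$ is its intersection with $RS_i$. The links form a stable basis of the last summand. It then suffices to find a basis of each $M_i$ that is stable under the stabilizer $\Delta_i$ of $S_i$.

### Proof for odd $\ell$

Here $\Psi\subset R\Lambda$. By (Q1) and Lemma 4.2, any $\mathbb Q$-basis of $\mathbb Q\Lambda$ chosen from $\Sigma$ is an $R$-basis of $RS\cap\mathbb Q\Lambda$. This module therefore equals $R\Lambda$, and (2) gives the decomposition with $M_i=RS_i\cap\mathbb Q\Sigma_i$.

The group $\Delta_i$ acts trivially on $S_i$ unless $S_i=\mathsf D_4$ and $\ell=3$. In that case, suppose it moves some $\sigma\in\Sigma_i$. The three outer coefficients of $\sigma$ are non-negative and not all equal. So their circulant determinant is nonzero, and the orbit of $\sigma$ is linearly independent. If this orbit spans $\mathbb Q\Sigma_i$, it is a basis of $M_i$ by Lemma 4.2. Otherwise $M_i$ has rank 4 and has basis $S_i$. ∎

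### Proof for $\ell=2$

Now $p\ne2$.

**Step 1. We may assume that every white node lies in the support of a spherical root.**

Put $J=\Pi\cup\bigcup_\sigma|\sigma|$. Let $LV$ and $LV^-$ be the Levi decompositions of $P_J$ and its opposite. Choose a cocharacter $\lambda$ that vanishes on $J$ and is positive on $S\setminus J$. By (Q1) its image lies in $D$, so it normalizes $H$ and $N$.

The group $N\cap V$ is finite by (Q2) and is contracted by $\lambda$, so it is trivial. Decomposing with respect to $\lambda$ gives $N\cap B\subset L$ and $N^0\subset LV^-$. As $N=N^0(N\cap B)$, we get $N\subset LV^-$.

Then $H=(H\cap L)(H\cap V^-)$, and density of $BH$ forces $V^-\subset H$. So $N=N_L(H\cap L)V^-$. Parabolic induction does not change $\Lambda,\Sigma,\Pi$ [K4, Lemma 2.1]. We may therefore replace $(G,H)$ by $(L,H\cap L)$. Components and links now refer to the new diagram.

**Step 2. We have $\Lambda=\bigoplus_i\Lambda_i\oplus\mathbb Z'\Sigma_{\rm lk}$, where $\Lambda_i=\Lambda\cap\mathbb QS_i$.**

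Let $I_0$ consist of the black nodes and the nodes of links, and put $I=I_0\cup(S\cap\Sigma)$. Let $G_i$ be the simple normal subgroup belonging to $S_i$. Let $G^i$ be the product of the other simple factors and the connected center.

Take $t\in D$ killed by $I$, and write $t=t_1t_2$ with $t_1\in T\cap G_i$ and $t_2\in T\cap G^i$. We claim that $t_1\in D$.

Put $K=NG^i$. By (Q3), a root $\alpha\in S_i\setminus I$ moves a color of $G/N$ that is moved by no root outside $S_i$. The preimage of this color in $G$ is $B\times K$-stable, so it misses $BK$. It meets $P_\alpha K$, so $\alpha\notin\Pi(K)$.

Thus $t_1\in K$ is killed by $\Pi(K)$. By Corollary 3.2(2), $t_1$ centralizes $(K\cap B)G^i$, which contains $H\cap BG^i$. The same argument with $K=NG_i$ shows that $t_2$ centralizes $H\cap BG_i$. So $t_1=tt_2^{-1}$ normalizes both $H\cap BG^i$ and $H\cap BG_i$.

These two groups generate $H$. Indeed, let $\Omega$ be the open $H$-orbit in $G/B$, which is the product of the flag varieties of $G_i$ and $G^i$. The group they generate contains $H\cap B$. Its orbit of the base point contains, with any point, all points of $\Omega$ sharing a coordinate with it. Any $(x,y),(x',y')\in\Omega$ are joined through $(x,y''),(x',y'')\in\Omega$ for general $y''$. So this orbit is $\Omega$, and the claim follows.

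Taking annihilators, the claim says that $\Lambda+\mathbb Z'I=\Lambda+\mathbb Z'I_0$ is stable under projection to each $\mathbb Z'S_i$. Therefore $\Lambda$ is generated by elements $\mu$ supported in $S_i\cup I_0$ for some $i$.

Decompose such an element as $\mu=\sum_jx_j+\sum_{\sigma\in\Sigma_{\rm lk}}n_\sigma\sigma$ according to (2). For $j\ne i$, the vector $x_j$ is supported in $I_0$ and orthogonal to $I_0$, so it is zero. Links have disjoint supports, and each has a node outside $S_i$. Hence $n_\sigma\in\mathbb Z'$ and $x_i\in\Lambda_i$. This proves Step 2.

Consequently $M_i=R\Lambda_i+R(\Psi\cap S_i)$. There is nothing to prove if $\Delta_i$ acts trivially on $S_i$. So assume that $S_i$ is simply laced of rank at least two, and put
$$E=\{\delta\in S_i:2\delta\in\Sigma\}.$$
By (Q5) and Lemma 4.2, $E\cup(\Sigma_i\setminus2E)$ is a basis of $RS_i\cap\mathbb Q\Sigma_i$. Thus
$$M_i=R(\Sigma_i\setminus2E)\oplus(M_i\cap RE).\tag{3}$$

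**Step 3. If $E\ne S_i$, then $\Delta_i$ fixes $E$ pointwise.**

By the table, a spherical root whose support meets $S_i$ pairs positively with each white node of its support. So, by (Q5) and Lemma 4.1, a node of $S_i$ that belongs to $E$ or to a pair root lies in the support of only one spherical root.

Suppose $\tau\in\Delta_i$ moves $\delta_0\in E$. The connected component of $E$ containing $\delta_0$ has a node $\delta$ with a neighbor $\alpha\notin E$. This neighbor is white, so $\alpha\in|\sigma|$ for some $\sigma$ by Step 1. We have $\delta\notin|\sigma|$, and $\langle\sigma,\delta^\vee\rangle$ is even by (Q3). The table leaves two cases.

*(a) The root $\sigma$ has type $\mathsf D_n$ and $\alpha$ is its white node.* Then $|\sigma|\cup\{\delta\}$ has type $\mathsf D_{n+1}$. The nodes $\delta_0$ and $\delta$ lie on the same arm at the branch node, and the other two arms begin with black nodes. As $\tau$ moves the arm of $\delta$, that arm also begins with a black node. It then contains that node, $\alpha$ and $\delta$. So two arms have length at least three, which is impossible.

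*(b) The root $\sigma$ is a pair root whose nodes $\alpha,\alpha'$ are both adjacent to $\delta$.* Let $C,C'$ be the components of $S_i\setminus\{\delta\}$ containing $\alpha,\alpha'$. Suppose $\mu\in C$ and $\mu'\in C'$ support a pair root, and let $\nu\in C$ be adjacent to $\mu$.

The node $\nu$ is white, so it lies in some $|\sigma'|$. This support avoids $\mu,\mu',\delta$. Then $\langle\sigma',\mu^\vee\rangle<0$, hence $\langle\sigma',\mu'^\vee\rangle<0$. So $|\sigma'|$ contains a neighbor $\nu'\in C'$ of $\mu'$. It is therefore disconnected, and $\nu,\nu'$ support a pair root.

By induction and symmetry, pair roots define an isomorphism $C\cong C'$ sending $\alpha$ to $\alpha'$. Thus $\delta$ is the midpoint of a chain or the branch node, and $\tau\delta=\delta$. Moreover $E$ misses $C\cup C'$. So $\delta_0$ and $\tau\delta_0$ both lie on the third arm, which forces $\tau\delta_0=\delta_0$. This contradiction proves Step 3.

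By (3), this settles the case $E\ne S_i$.

**Step 4. If $E=S_i$, then $\Lambda_i=2\mathbb Z'S_i$.**

Let $\tilde G$ be the simply connected cover of $G_i$, with corresponding subgroups $\tilde B,\tilde T,\tilde U$. Write its Lie algebra as $\mathfrak g=\mathfrak u^-\oplus\mathfrak b$, with Chevalley root vectors $e_\eta,f_\eta$ for positive roots $\eta$. Let $K\subset\tilde G$ be the identity component of the preimage of $H$, and let $\mathfrak k$ be its Lie algebra.

*(i) We have $\mathfrak g=\mathfrak k\oplus\mathfrak b$.* Let $\delta\in S_i$. By (Q3), a maximal torus $C$ of $H\cap P_\delta$ maps onto a maximal torus of $PGL_2$ that moves the base point of $\mathbb P^1$. By conjugacy of maximal tori, some $n\in N\cap P_\delta$ normalizes $C$ and inverts its image.

For a general cocharacter $\mu$ of $C$, the cocharacter $\mu-{}^n\mu$ has nontrivial image in $PGL_2$ and is killed by all characters of $P_\delta$. Hence $K$ contains a $P_\delta$-conjugate of $\delta^\vee(\mathbb G_m)$ that moves the base point. Since $p\ne2$, the Lie algebra of this torus is spanned by some $x_\delta\in f_\delta+\mathfrak b$.

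The $f_\delta$ generate $\mathfrak u^-$, so iterated brackets of the $x_\delta$ give $\mathfrak k+\mathfrak b=\mathfrak g$. On the other hand, $K\cap\tilde B$ is finite, by (Q2) and because $2S_i\subset\Lambda$. Thus $\dim K\le\dim\tilde U$, and the sum is direct.

*(ii) The group $\Theta=\{t\in\tilde T:\delta(t)=\pm1\text{ for all }\delta\in S_i\}$ preserves $\mathfrak k$.* The following computation is in the spirit of the tangent space computations of [AvCF].

By (i), $\mathfrak k$ is the graph of a linear map $\psi:\mathfrak u^-\to\mathfrak b$. Decompose it into weight components $\psi_\beta$, where $0\ne\beta\in\mathbb NS_i$. By (Q3), each $\delta^\vee(-1)$ lies in $D$ and so preserves $\mathfrak k$. Hence $\psi_\beta\ne0$ implies that all $\langle\beta,\delta^\vee\rangle$ are even.

We must show that $\psi_\beta\ne0$ implies $\beta\in2\mathbb ZS_i$. Take a counterexample $\beta$ of minimal height and put $\varphi=\psi_\beta$. In the condition that the graph is a subalgebra, the terms quadratic in $\psi$ have no component of weight $\beta$, by minimality. Therefore
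$$\varphi[x,y]\equiv[\varphi x,y]+[x,\varphi y]\pmod{\mathfrak u^-}\qquad(x,y\in\mathfrak u^-).\tag{4}$$
In particular $\varphi(f_\alpha)\ne0$ for some $\alpha\in S_i$. Put $\eta=\beta-\alpha$, a weight of $\mathfrak b$.

Parity at a neighbor of $\alpha$ excludes $\eta=0$, and $\eta\ne\alpha$ by the choice of $\beta$. Parity at $\alpha$ then shows that $\eta$ is a positive root orthogonal to $\alpha$. Rescale $\varphi$ so that $\varphi(f_\alpha)=e_\eta$.

If $\eta$ is simple, apply (4) to $[f_\alpha,f_\eta]=0$. This makes $[e_\eta,f_\eta]$ a multiple of $[e_\alpha,f_\alpha]$, which is impossible since $\tilde G$ is simply connected.

If $\eta$ is not simple, choose $\delta\in S_i$ with $\langle\eta,\delta^\vee\rangle=1$. Parity gives $\langle\alpha,\delta^\vee\rangle=-1$. Then $\langle\beta-\delta,\delta^\vee\rangle=-2$, so $\beta-\delta$ is not a weight of $\mathfrak b$ and $\varphi(f_\delta)=0$. Apply (4) to $[f_\alpha,[f_\alpha,f_\delta]]=0$. Using $[e_\eta,f_\alpha]=0$, we get
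$$2[f_\alpha,[e_\eta,f_\delta]]\equiv0\pmod{\mathfrak u^-}.$$
But $\eta-\delta$ and $\eta-\delta-\alpha$ are positive roots, and the left side is $\pm2e_{\eta-\delta-\alpha}$. This contradiction proves (ii).

*(iii) The stabilizer $K'$ of $\mathfrak k$ in $\tilde G$ has identity component $K$.* An element $b\in K'\cap\tilde B$ preserves the line $\mathfrak k\cap(\bar kf_\delta+\mathfrak b)=\bar kx_\delta$. So it permutes the two zeros of $x_\delta$ on $\mathbb P^1$ and fixes a third point. Hence $\delta(b)^2=1$ for all $\delta\in S_i$.

If $y\in\mathrm{Lie}(K'\cap\tilde U)$, then $[y,x_\delta]\in\mathfrak k\cap\mathfrak b=0$ for all $\delta$. The component of $y$ of lowest height then commutes with every $f_\delta$. The centralizer of the $f_\delta$ is $\tilde T$-stable and contains no $e_\eta$, so $y=0$. Thus $K'\cap\tilde B$ is finite, and $\dim K'\le\dim\tilde U=\dim K$.

By (ii) and (iii), $\Theta$ normalizes $K$. Since $H^0$ normalizes $K$, (iii) also shows that $H^0$ is the product of the image of $K$ and a subgroup centralizing $G_i$. So $\Theta$ normalizes $H^0$. By Corollary 3.2(1), $\Theta$ maps into $D$. Hence $\Lambda_i\subset2\mathbb Z'S_i$, and the reverse inclusion is clear.

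In this last case $M_i$ has the stable basis $(\Psi\cap S_i)\cup2(S_i\setminus\Psi)$. Theorem 5.1 is proved. ∎

## 6. Descent

We return to the perfect field $k$. If $G/H$ has a model, the conjugacy class of $H$ is clearly $\Gamma$-stable. This condition is the same for $G_0$ and $G_q$, and we assume it throughout this section. By transport of structure, $\Gamma$ then preserves $\Xi(H),\Xi(N),\Sigma$ and $\Pi$.

**Proposition 6.1.** *Let $\Psi\subset S\cap(\Sigma\cup\frac12\Sigma)$ be $\Gamma$-stable. Let $T'$ be a quotient $k$-torus of $T$ with $X^*(T')\otimes\mathbb Z'=\Lambda+\mathbb Z'\Psi$. Then $H^1(k,T')=0$. In particular, $H^1(k,T_N)=0$.*

*Proof.* The group $H^1(k,T')$ is torsion. It has no $p$-torsion, because $T'(\bar k)$ is uniquely $p$-divisible.

Let $\ell\ne p$. The action of $\Gamma$ on $X^*(T')\subset\mathbb Z'S$ factors through its image in $\mathrm{Aut}(S)$. Let $k'$ be the fixed field of a Sylow $\ell$-subgroup of that image. Restriction to $k'$ is injective on the $\ell$-primary part.

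By Theorem 5.1, over $k'$ the lattice $X^*(T')$ contains a permutation lattice of index prime to $\ell$. So $T'_{k'}$ admits an isogeny of degree prime to $\ell$ to a quasi-trivial torus. The $\ell$-primary part vanishes by Hilbert's Theorem 90. ∎

**Proof of Theorem A(1).** Regard $Z=G/N$ as the variety of conjugates of $H$. Galois conjugation of subgroups is a semilinear action on $Z$. Over a finite extension defining $H$, it is the standard action. Since $Z$ is quasi-projective, it descends to a $G_q$-variety over $k$.

Its open $B$-orbit $Z^\circ$ is defined over $k$, and $Q=\mathrm{Spec}\,k[Z^\circ]^U$ is a $T_N$-torsor. By Proposition 6.1, $Q$ has a $k$-point. The reduced fiber of $Z^\circ\to Q$ over this point is homogeneous under the split unipotent group $U$. It has a $k$-point by Rosenlicht's theorem [Bo, 15.11]. This point is a $\Gamma$-stable conjugate of $H$, which is defined over $k$ because $k$ is perfect. ∎

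**Proof of Theorem A(2).** By part (1), $G/H$ has a $G_q$-model, with semilinear action $\mu$. The sequence (1) is equivariant for the induced action on $A$. The map $\theta$ sends translation by a central element to the image of that element in $T_H$.

We use the twisting computation of [BG, MJT]. The $G_0$-equivariant $\gamma$-semilinear automorphisms of $G/H$ are the maps $a\,c_\gamma\mu_\gamma$ with $a\in A$. By Galois descent, a $G_0$-model exists if and only if there is a locally constant map $a:\Gamma\to A$ with
$$a_\gamma\,{}^\gamma a_{\gamma'}\,z_{\gamma,\gamma'}=a_{\gamma\gamma'}.\tag{5}$$
Applying $\theta$ shows that $t_H(G_0)=0$ is necessary.

Conversely, assume $t_H(G_0)=0$. By (1) and Proposition 6.1, the map $H^2(k,A/F)\to H^2(k,T_H)$ is injective. So there is a locally constant $a$ satisfying (5) modulo $F$.

The maps $f\,a_\gamma c_\gamma\mu_\gamma$, for $f\in F$ and $\gamma\in\Gamma$, form a profinite extension of $\Gamma$ by $F$. In characteristic 0 we have $F=1$. In characteristic $p>0$, $F$ is a finite $p$-group and $\mathrm{cd}_p\Gamma\le1$, so the extension splits [Se, I.3.4 and II.2.2]. A continuous splitting solves (5). ∎

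The injectivity just used also shows that, in characteristic 0, the condition $t_H(G_0)=0$ is the condition of [BG].

**Proof of Theorem B.** Necessity is clear. Under the stated conditions the class of $H$ is stable, so Theorem A gives a $G_0$-model of $G/H$, with semilinear action $\mu^0$.

Let $A^\flat$ be the kernel of the action of $A$ on the colors, and put $\bar A=A/A^\flat$. On the colors we have $\rho_\gamma=\bar a_\gamma\mu^0_\gamma$ for a continuous cocycle $\bar a$ with values in $\bar A$.

It suffices to lift $\bar a$ to a cocycle $a$ with values in $A$. Indeed, $a_\gamma\mu^0_\gamma$ then differs from a semilinear automorphism of $X$ by an element of $A^\flat$. Such an element fixes the colored fan, so it extends to $X$ by the Luna–Vust classification [K1]. Thus the action $a_\gamma\mu^0_\gamma$ extends to $X$. On an open subgroup of $\Gamma$ it comes from a model over a finite extension, as one checks on the dense orbit. It descends because $X$ is quasi-projective.

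Suppose $p=2$. By (Q3), $\bar A$ is a finite 2-group, whereas $A/F$ is 2-divisible. Hence $F\to\bar A$ is surjective. Since $\mathrm{cd}_2\Gamma\le1$, the section of $\bar A\rtimes\Gamma$ given by $\bar a$ lifts to $F\rtimes\Gamma$.

Suppose $p\ne2$, so that $A\subset T_H(\bar k)$. Let $\Psi$ be the set of simple roots of type $a$ for $H$. They have type $a$ or $2a$ for $N$. By the description in $PGL_2$, an element $n\in N\cap B$ fixes the two colors moved by $\alpha\in\Psi$ exactly when $\alpha(n)=1$.

So $A^\flat$ is the annihilator of $\Lambda+\mathbb Z'\Psi$ in $T_H(\bar k)$. By Proposition 6.1, $H^2(k,A^\flat)\to H^2(k,T_H)$ is injective. Hence so is $H^2(k,A^\flat)\to H^2(k,A)$. Therefore $H^1(k,A)\to H^1(k,\bar A)$ is surjective, and $\bar a$ lifts. ∎

## 7. Proof of Theorem C

Let $k$ be the perfect closure of $\mathbb F_2((s))$. It carries a central division algebra of degree 3, and hence a non-split Severi–Brauer surface $V$. Choose a finite $\Gamma$-stable set $P\subset V(\bar k)$ containing four points in general position. Let $k'$ be the corresponding étale algebra.

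Put $G_0=R_{k'/k}PGL_2$. This group is quasi-split. Its maximal torus $T=R_{k'/k}\mathbb G_m$ acts on $U(\bar k)=\bar k^P$ by scaling the coordinates.

In characteristic 2, if $a^2=0$, then
$$\begin{pmatrix}1&a\\0&1\end{pmatrix}\begin{pmatrix}1&0\\x&1\end{pmatrix}\begin{pmatrix}1&a\\0&1\end{pmatrix}^{-1}=\begin{pmatrix}1+ax&0\\x&1+ax\end{pmatrix}.$$
So the Frobenius kernel of $U$ normalizes $U^-$. For a linear subspace $W\subset\bar k^P$, let $W_1\subset U$ be its Frobenius kernel, and put $H_W=U^-\rtimes W_1$. This is a spherical subgroup scheme with reduced subgroup $U^-$. It determines $W$, and $tH_Wt^{-1}=H_{tW}$ for $t\in T(\bar k)$.

Trivialize the fibers of $\mathcal O(1)$ at the points of $P\subset V_{\bar k}\cong\mathbb P^2$. Let $W\subset\bar k^P$ be the three-dimensional space obtained by restricting its global sections. A Galois conjugate of $W$ is obtained in the same way from other trivializations. So ${}^\gamma W\in T(\bar k)\cdot W$, and the conjugacy class of $H_W$ is $\Gamma$-stable.

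Suppose $G/H_W$ has a model. Write the Galois conjugates of its base point $y$ as $g_\gamma^{-1}y$, with $g_\gamma$ locally constant. Then
$$g_\gamma\,{}^\gamma H_W\,g_\gamma^{-1}=H_W,\qquad g_\gamma\,{}^\gamma g_{\gamma'}\,g_{\gamma\gamma'}^{-1}\in U^-(\bar k).$$
The $g_\gamma$ normalize $U^-$, so they lie in $TU^-$. Their images $t_\gamma\in T(\bar k)$ form a cocycle with $t_\gamma\,{}^\gamma W=W$. By Hilbert's Theorem 90, some $W'=tW$ is $\Gamma$-stable.

Evaluation now embeds $P$ equivariantly in the split plane $\mathbb P(W'^*)$. The natural isomorphism $V_{\bar k}\to\mathbb P(W'^*)$ is the only one compatible with the two embeddings of $P$, because $P$ contains four points in general position. It is therefore defined over $k$. This contradicts the choice of $V$. ∎
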